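\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Jacobians of arbitrary sign]
{Jacobians of arbitrary sign, vector balancing and H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\det Du=f$ in the unit ball of $\R^n$, with $u$ equal to the identity on the boundary and with no assumption on the sign of $f$. We prove that it has a $C^{1,\beta}$ solution for every H\"older continuous $f$ with the correct integral, and that for data in any class $C^s$ there is a solution which is strictly smoother than the data.

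We also show that the gain of one full derivative in the Dacorogna-Moser theorem fails in every H\"older class once $f$ is allowed to vanish. For $f\in C^\alpha$ the best exponent is $\beta=2\alpha/5+O(\alpha^2)$ in dimension two and $\beta=\alpha/3+O(\alpha^2)$ in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of J.~Moser \cite{Mo} states that any two smooth positive densities of equal total mass on a closed connected manifold differ by a diffeomorphism. On the unit ball $B\subset\R^n$, $n\ge2$, the corresponding boundary value problem reads
\begin{equation}\label{dir}
\Jac u:=\det Du=f \ \text{ in } B,\qquad u=\id \ \text{ on }\partial B,
\end{equation}
where necessarily $\int_Bf=|B|$. Dacorogna and Moser \cite{DM} found its optimal regularity for strictly positive data: if $f\in C^s$ and $s>0$ is not an integer, there is a solution in $C^{s+1}$. Continuity of $f$ is not enough even for a Lipschitz solution, see \cite{BK,Mc}. For data in Lebesgue and Hardy spaces we refer to \cite{CLMS,GKL}.

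Much less is known when the density vanishes or changes sign. The solution is then no longer a diffeomorphism and the linearized equation ceases to be elliptic. Smooth maps with such Jacobians were studied by Gromov and Eliashberg \cite{GE}. Cupini, Dacorogna and Kneuss \cite{CDK} proved that if $f\in C^k$, with $k\ge1$ an integer, then \eqref{dir} has a solution in $C^k$; see also the monograph \cite{CsDK}. A comparison with \cite{DM} leaves two questions which, to our knowledge, have remained open. Is \eqref{dir} solvable when $f$ is only H\"older continuous? And does the gain of a derivative, or any part of it, survive without the sign condition?

In this paper we answer both questions. We prove that for every $f\in C^s(\bar B)$ with $\int_Bf=|B|$ there is a solution of class $C^r$, $r>1$, provided that
\begin{equation}\label{suff}
s>\min\Big\{(r-1)\Big(1+\frac{n+1}{2r}\Big),\ r-\frac1{2r}\Big\}
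\end{equation}
(Theorem \ref{existence}). For each $s>0$ this allows some $r>\max(1,s)$. Thus all H\"older data admit classical solutions, and there is always a gain of regularity.

On the other hand, the gain is always less than one derivative. Put $\nu=\min(n-1,2)$ and $\beta=\min(r-1,1)$. If
\begin{equation}\label{nec}
s<r-1+\frac{(2+\nu)\beta}{2+2(1+\nu)\beta},
\end{equation}
we construct a non-negative, compactly supported $f\in C^s$ which is not the Jacobian of any $C^r$ map, whatever its boundary values (Theorem \ref{nonexistence}). For $s\ge3/2$ the gain is therefore at most half a derivative. The bounds \eqref{suff} and \eqref{nec} do not coincide, and we do not determine the exact exponent for a fixed $s$. In dimensions two and three, however, they agree to first order as $s\to0$.

As in \cite{CDK}, the solution is obtained by integrating $f$ along a family of curves. Integration along straight rays gains nothing in the transversal directions, so we bend the curves slightly at every scale. That averaging along a random curve improves regularity is familiar from the theory of regularization by noise, see e.g., \cite{Da,CG}. This effect accounts for the second term in \eqref{suff}, which requires $s>1/2$. For rougher data random cancellation is too weak. We then select the perturbations so that the contributions of successive pieces of a curve compensate one another, using the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS} from discrepancy theory.

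The paper is organized as follows. Section \ref{background} collects the analytic background, and Section \ref{balancing} contains the balancing lemmas. In Section \ref{averaging} we construct the curves, and in Section \ref{dirichlet} we use them to solve \eqref{dir}. Finally, in Section \ref{loss} we construct the counterexamples and compare the two bounds.

\section{Analytic background}\label{background}

Throughout, $S=\partial B$ and $m=n-1$, and $B_t$ is the open ball of radius $t$ about the origin.

\subsection{H\"older spaces}
For real $k\ge0$ we write $\|\cdot\|_k$ for the norm of $C^k=C^{\lfloor k\rfloor,k-\lfloor k\rfloor}$ and $[\,\cdot\,]_k$ for its top order seminorm. On $S$ we use rotation-invariant norms. We shall need the usual interpolation inequalities and the estimates
\begin{equation}\label{tame}
\begin{split}
\|\phi\psi\|_k&\lesssim\|\phi\|_k\|\psi\|_0+\|\phi\|_0\|\psi\|_k,\\
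\|\phi\circ Y\|_k&\lesssim\|\phi\|_k(1+\|Y\|_1)^k+\|\phi\|_1\|Y\|_k\qquad(k\ge1),
\end{split}
\end{equation}
see \cite[Appendix A]{Ho}.

\subsection{Positive densities}
The following version of the Dacorogna-Moser theorem is due to Teixeira \cite{Te}.

\begin{theorem}\label{DMthm}
Let $\Omega\subset\R^n$ be bounded, open and connected, and let $r>1$ be a non-integer. Suppose that $\rho\in C^{r-1}(\bar\Omega)$ is strictly positive, equals $1$ near $\partial\Omega$ and satisfies $\int_\Omega\rho=|\Omega|$. Then there is a $C^r$ diffeomorphism $\varphi$ of $\Omega$, equal to the identity near $\partial\Omega$, with $\Jac\varphi=\rho$.
\end{theorem}

\subsection{Smoothing by random rotations}
For $\xi\in\mathfrak{so}(n)$ and small $\eps>0$ put
$$
\Gamma_\eps(\xi)=\exp\Big(\frac{\eps\,\xi}{\sqrt{1+|\xi|^2}}\Big)\in SO(n).
$$
For a function $\phi$ on $S$ let $A_\eps\phi(z)=\E\,\phi(\Gamma_\eps(\xi)z)$, where $\xi$ is a standard Gaussian vector. Being an average of rotations, $A_\eps$ does not increase any of the norms $\|\cdot\|_k$. Moreover,
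\begin{equation}\label{smoothing}
\|A_\eps\phi-\phi\|_0\lesssim\eps^{\min(s,1)}\|\phi\|_s,
\qquad
\|A_\eps\phi\|_k\lesssim\eps^{s-k}\|\phi\|_s\quad(k\ge s).
\end{equation}
The first bound is immediate. For the second, note that $\xi/\sqrt{1+|\xi|^2}$ has a smooth, compactly supported density. Hence $A_\eps$ is a convolution on $SO(n)$ with a smooth kernel of scale $\eps$, and $\|A_\eps\phi\|_k\lesssim\eps^{-k}\|\phi\|_0$. It remains to use the standard splitting $\phi=\phi'+\phi''$ with $\|\phi'\|_k\lesssim\eps^{s-k}\|\phi\|_s$ and $\|\phi''\|_0\lesssim\eps^s\|\phi\|_s$.

\section{Balancing sums of random functions}\label{balancing}

A sum of $T$ independent centered vectors typically has size $\sqrt T$. In this section we select values of the summands for which all partial sums are much smaller.

\subsection{The self-balancing walk}
For variables with two values $\pm v_i$ the next lemma is contained in the work of Banaszczyk \cite{Ba}. Our proof adapts the walk of \cite{ALS} to general distributions.

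\begin{lemma}\label{walk}
Let $X_1,\dots,X_T$ be random vectors in the unit ball of a real separable Hilbert space with $\|\E X_i\|\le1/T$, and let $a_1,\dots,a_d$ lie in the unit ball. Then there are values $x_i$ of $X_i$ such that
$$
|\langle a_k,x_1+\dots+x_t\rangle|\le C\log(2dT)\qquad(k\le d,\ t\le T),
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We first reduce to finite sets by Maurey's sampling argument. The average of $T^2$ independent copies of $X_i$ has mean square distance at most $T^{-2}$ from $\E X_i$. So there is a list of $T^2$ values of $X_i$ whose average has norm at most $2/T$. Subtracting these averages changes each partial sum by at most $2$. After dividing by $2$ we may therefore assume that $X_i$ is uniformly distributed on a list $L_i$ of $T^2$ vectors in the unit ball with average zero. Its covariance operator $K_i$ satisfies $0\le K_i\le1$.

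Let $L$ consist of the vectors $a_k$ and all members of the lists, and put $c=8\log(4T|L|)$. We define a random walk with $\sigma_0=0$. Let $E_t$ be the event that $\sigma_0,\dots,\sigma_t$ are defined and that $|\langle a,\sigma_\tau\rangle|\le c$ for all $a\in L$ and $\tau\le t$. On $E_{t-1}$ choose $x\in L_t$ with probability
$$
T^{-2}\big(1-\langle x,\sigma_{t-1}\rangle/c\big)\in[0,2T^{-2}]
$$
and set $\sigma_t=\sigma_{t-1}+x$. We claim that
\begin{equation}\label{mgf}
\E\big[e^{\langle w,\sigma_t\rangle};E_{t-1}\big]\le e^{2c\|w\|^2}
\qquad\text{for }\|w\|\le1.
\end{equation}
Indeed, since $e^y\le1+y+y^2$ for $|y|\le1$, the conditional expectation of $e^{\langle w,x\rangle}$ is at most
$$
\exp\big(-\langle K_tw,\sigma_{t-1}\rangle/c+2\langle K_tw,w\rangle\big).
$$
The vector $w'=w-K_tw/c$ satisfies $\|w'\|^2\le\|w\|^2-\langle K_tw,w\rangle/c$. By induction the left side of \eqref{mgf} is at most $\exp(2\langle K_tw,w\rangle+2c\|w'\|^2)$, which proves the claim.

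Taking $w=\pm a/4$, we see that the event that $E_{t-1}$ holds and $|\langle a,\sigma_t\rangle|>c$ has probability at most $2e^{-c/8}=1/(2T|L|)$. Hence $E_T$ has probability at least $1/2$. Since $|L|\le d+T^3$, the lemma follows.
\end{proof}

\subsection{Partial sums in H\"older norms}

\begin{lemma}\label{holderwalk}
Let $0<r<p$, where $r$ is not an integer. Let $X_1,\dots,X_T$ be independent random functions on $S$ with $\|X_i\|\le1$ and $\|\E X_i\|\le1/T$, the norm being that of
$$
\text{\upshape(a)}\ \ H^{p+m/2}(S)\qquad\text{or}\qquad\text{\upshape(b)}\ \ C^p(S).
$$
Then there are values $x_i$ of $X_i$ such that $\max_t\|x_1+\dots+x_t\|_r$ is at most $C\log 2T$ in case {\upshape(a)} and at most $C\sqrt{T\log 2T}$ in case {\upshape(b)}. Here $C=C(n,r,p)$.
\end{lemma}

\begin{proof}
Choose $p'\in(r,p)$ with $\lfloor p'\rfloor=\lfloor r\rfloor$. Both spaces embed in $C^{p'}$, so any partial sum $\sigma$ satisfies $\|\sigma\|_{p'}\lesssim T$. In finitely many charts consider the derivatives of order at most $\lfloor r\rfloor$ at the points of a net of mesh $\delta$, and the H\"older quotients of the top derivatives at pairs of such points. These are uniformly bounded linear functionals $\lambda_1,\dots,\lambda_d$ on $C^r$. Replacing arbitrary points by the nearest points of the net gives
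$$
\|\sigma\|_r\lesssim\max_k|\lambda_k(\sigma)|+\delta^{p'-r}\|\sigma\|_{p'}.
$$
With $\delta^{p'-r}=1/T$ the last term is bounded and $d\lesssim T^C$. Now apply Lemma \ref{walk} in case (a), and Hoeffding's inequality with a union bound in case (b).
\end{proof}

\section{Integration along rough foliations}\label{averaging}

This section contains the main construction. Let $I=[a,1]$ with $0<a<1$. For a map $Y\colon I\times S\to S$ we denote by $J_Y(t,z)$ the Jacobian of $Y(t,\cdot)$ at $z$ with respect to the volume form of $S$.

\begin{proposition}\label{foliation}
Let $s$ and $r>\max(1,s)$ be non-integers satisfying \eqref{suff}, let $g\in C^s(I\times S)$ and let $\delta>0$. There is a map $R\in C^r(\R\times S;SO(n))$, equal to the identity matrix $\mathbf 1$ for $t\notin(a,1)$, such that $\|R-\mathbf 1\|_1<\delta$ and, with $Y(t,z)=R(t,z)z$, the function
$$
V(t,z)=\int_t^1g\big(\tau,Y(\tau,z)\big)J_Y(\tau,z)\,d\tau
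$$
belongs to $C^r(I\times S)$.
\end{proposition}

The proof occupies the rest of the section. Choose $q>r$ so that one of the inequalities
\begin{equation}\label{cases}
\text{(a)}\quad s>q+\frac m2-\frac{m+2}{2q},
\qquad\qquad
\text{(b)}\quad s>q-\frac1{2q}
\end{equation}
holds. These are the two alternatives in \eqref{suff} with $q$ in place of $r$. Each of them implies
\begin{equation}\label{weak}
s>q-1/q>r-1.
\end{equation}
Constants below may depend on $g$ and on the exponents, but not on the indices $j$ and $j_0$.

\subsection{The perturbations}
Put $\ell_j=2^{-j}$ and $\eps_j=\ell_j^q$. Letting the operators $A_\eps$ act in $z$, define
$$
g_j=\lim_{i\to\infty}A_{\eps_{j+1}}A_{\eps_{j+2}}\cdots A_{\eps_i}g.
$$
By \eqref{smoothing} the limit exists, $g_j\to g$ uniformly, and
\begin{equation}\label{gj}
g_{j-1}=A_{\eps_j}g_j,\qquad\|g_j(t,\cdot)\|_k\lesssim\eps_j^{s-k}\quad(k\ge s).
\end{equation}
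We start from $R_{j_0}=\mathbf 1$ with $j_0$ large and construct smooth maps $R_j$ inductively. Write
$$
Y_j=R_jz,\qquad F_j=g_j(t,Y_j)J_{Y_j}.
$$

Fix $j>j_0$ and drop the index from $\ell_j$ and $\eps_j$. Choose smooth functions $\kappa_i(t)$ supported in $((i-1)\ell,(i+1)\ell)$ with $\sum\kappa_i^2=1$. In case (a) choose also smooth functions $\zeta_l$ on $S$ with $\sum\zeta_l^2=1$, supported in balls of radius $\ell$ centered at the points of a maximal $\ell/2$-separated set. All these functions can be taken with derivatives of order $k$ bounded by $C_k\ell^{-k}$. In case (b) use the single function $\zeta=1$.

Let $\phi_Q$ run through those products $\kappa_i\zeta_l$ for which $\supp\kappa_i\subset(a,1)$. There are $O(\ell^{-n})$ of them in case (a) and $O(\ell^{-1})$ in case (b). We have $\sum\phi_Q^2=1$ on $I'\times S$, where $I'=[a+2\ell,1-2\ell]$. Given $\omega_Q\in\mathfrak{so}(n)$, set
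\begin{equation}\label{step}
\xi=\sum_Q\phi_Q\,\omega_Q,\qquad R_j=\Gamma_\eps(\xi)R_{j-1}.
\end{equation}
The values finally selected at stage $j$ will satisfy $|\omega_Q|\le j$. We assume this for the earlier stages.

Let $M=j+\max|\omega_Q|$. We have $\|\Gamma_\eps(\xi)-\mathbf 1\|_0\lesssim\eps$, and the chain rule and interpolation give $\|\Gamma_\eps(\xi)-\mathbf 1\|_k\lesssim M^C\eps\ell^{-k}$ on $\R\times S$. Since $R_{j-1}$ is orthogonal, \eqref{tame} yields
\begin{equation}\label{Rdiff}
\|R_j-R_{j-1}\|_k\lesssim M^C\eps\ell^{-k}+\eps\|R_{j-1}\|_k .
\end{equation}
As $\sum\eps_j<\infty$, iteration gives $\|R_j\|_k\lesssim M^C(1+\eps\ell^{-k})$ for every $k$. Combining this with \eqref{tame} and \eqref{gj}, and using $\eps\le\ell$, we obtain for $k\ge r$
\begin{equation}\label{Fbound}
\|F_j(t,\cdot)\|_k\lesssim M^CD_k,\qquad
D_k=\begin{cases}\eps^{s-k}+\eps\ell^{-1-k}&\text{in case (a)},\\ \eps^{s-k}&\text{in case (b)}.\end{cases}
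\end{equation}
The second term is absent in case (b) because there $Y_j(t,\cdot)$ is a rotation. By \eqref{weak}, in both cases
\begin{equation}\label{slab}
\ell D_r\le\ell^{1+q(s-r)}+\ell^{q-r}\le2\ell^{q-r}.
\end{equation}
Thus the integral of $F_j$ over a time interval of length $O(\ell)$ is small in $C^r(S)$. The difficulty is that $I$ contains about $1/\ell$ such intervals.

\subsection{The martingale identity}

\begin{lemma}\label{martingale}
If the $\omega_Q$ are independent standard Gaussian vectors, then $\E F_j=F_{j-1}$ on $I'\times S$.
\end{lemma}

\begin{proof}
Fix a point of $I'\times S$. There $\sum\phi_Q^2=1$ and $\sum\phi_Q\,d_z\phi_Q=0$. So $\xi$ is a standard Gaussian vector independent of $d_z\xi$. From $Y_j=\Gamma_\eps(\xi)Y_{j-1}$ we get
$$
d_zY_j=\Gamma_\eps(\xi)\,d_zY_{j-1}+\mathcal L\circ d_z\xi,
$$
where the linear map $\mathcal L\colon\mathfrak{so}(n)\to T_{Y_j}S$ depends on $\omega$ only through $\xi$. Expanding the determinant, we find that $J_{Y_j}-J_{Y_{j-1}}$ is a linear combination of minors of $d_z\xi$ of positive order, with coefficients depending on $\xi$. The rows of $d_z\xi$, that is, the differentials of the components of $\xi$, are independent and centered. Hence each minor has mean zero, and $\E[J_{Y_j}\mid\xi]=J_{Y_{j-1}}$. Therefore
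$$
\E F_j=(A_\eps g_j)(t,Y_{j-1})J_{Y_{j-1}}=F_{j-1}
$$
by \eqref{gj}.
\end{proof}

\subsection{Selection of the coefficients}

\begin{lemma}\label{selection}
There is $\gamma>0$ such that, if $j_0$ is large, one can choose the $\omega_Q$ in \eqref{step} with $|\omega_Q|\le j$ and
$$
\sup_{t\in I}\Big\|\int_t^1(F_j-F_{j-1})(\tau,\cdot)\,d\tau\Big\|_r\lesssim j^C\ell^\gamma .
$$
\end{lemma}

\begin{proof}
Divide the indices $Q$ into a bounded number of classes so that within a class the supports of the $\phi_Q$ are disjoint, and the supports of their factors $\kappa_i$ are equal or disjoint. We select the $\omega_Q$ one class at a time. Let $\Phi_c$ be the Gaussian expectation of $F_j$ when the variables of the first $c$ classes are frozen. The last of these functions is $F_j$.

Every moment of the maximum of $O(2^{nj})$ standard Gaussian vectors is bounded by a power of $j$. Hence, as long as the frozen values have norm at most $j$, \eqref{Fbound} gives
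$$
\|\Phi_c(t,\cdot)\|_k\lesssim j^CD_k .
$$
By Lemma \ref{martingale} the difference $\Phi_0-F_{j-1}$ vanishes for $t\in I'$. By \eqref{slab} its integral from $t$ to $1$ is $O(j^C\ell^{q-r})$ in $C^r(S)$. It remains to treat each difference $\Phi_c-\Phi_{c-1}$.

Suppose that the first $c-1$ classes have been selected. The value of $F_j$ at a point depends only on those $\omega_Q$ for which the point lies in $\supp\phi_Q$. Consequently
$$
\Phi_c-\Phi_{c-1}=\sum_{Q\text{ in class }c}\Delta_Q(\omega_Q),
$$
where $\Delta_Q$ is smooth in $z$, is supported in $\supp\phi_Q$, and has Gaussian mean zero. Since the supports are disjoint, \eqref{Fbound} also gives $\|\Delta_Q(t,\cdot)\|_k\lesssim(j+|\omega_Q|)^CD_k$.

Condition each $\omega_Q$ on $|\omega_Q|\le j$ and put $X_Q=\int_I\Delta_Q\,dt$. These are independent random functions on $S$ with
\begin{equation}\label{XQ}
\|X_Q\|_k\lesssim j^C\ell D_k,\qquad\|\E X_Q\|_k\lesssim e^{-j^2/4}\,\ell D_k .
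\end{equation}
Order them by decreasing time. Their number $T$ is $O(2^{nj})$, so for large $j$ the means are small enough for Lemma \ref{holderwalk}.

In case (a) fix $p\in(r,q)$ and take $k=q+m/2$. By \eqref{cases},
$$
\ell^{1+m/2}D_k=\ell^{1+m/2+q(s-q-m/2)}+1\le2 .
$$
The function $X_Q$ is supported in a ball of radius $\ell$. Rescaling this ball to unit size gives
$$
\|X_Q\|_{H^{p+m/2}}\lesssim\ell^{m/2+q-p}\|X_Q\|_k\lesssim j^C\ell^{q-p},
$$
and the same rescaling applies to $\E X_Q$. Lemma \ref{holderwalk}(a) provides values for which all partial sums are $O(j^C\ell^{q-p})$ in $C^r(S)$.

In case (b) take $k=p=q$. Since $T\lesssim1/\ell$, Lemma \ref{holderwalk}(b) and \eqref{XQ} provide values for which all partial sums are $O(j^C\ell^{1/2+q(s-q)})$. The exponent of $\ell$ is positive by \eqref{cases}.

In either case $\int_t^1(\Phi_c-\Phi_{c-1})\,d\tau$ is one of these partial sums plus an integral over an interval of length at most $2\ell$. The latter is controlled by \eqref{slab}.
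\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{foliation}]
Select the coefficients at every stage by Lemma \ref{selection}. Since $r<q$, \eqref{Rdiff} shows that $R_j$ converges in $C^r$ to a map $R$, and $\|R-\mathbf 1\|_1<\delta$ if $j_0$ is large. Also $R=\mathbf 1$ for $t\notin(a,1)$.

The functions $F_j$ converge uniformly to $F=g(t,Y)J_Y$. The initial term $F_{j_0}=g_{j_0}$ is smooth in $z$, uniformly in $t$. Summing the estimates of Lemma \ref{selection}, we find that $V(t,\cdot)$ is bounded in $C^r(S)$.

By \eqref{weak} we have $\partial_tV=-F\in C^{r-1}(I\times S)$. This takes care of all derivatives of $V$ which involve $t$. It also gives $\|V(t,\cdot)-V(t',\cdot)\|_{r-1}\lesssim|t-t'|$. Interpolating with the bound in $C^r(S)$, we obtain
$$
\|V(t,\cdot)-V(t',\cdot)\|_{\lfloor r\rfloor}\lesssim|t-t'|^{r-\lfloor r\rfloor}.
$$
Hence $V\in C^r(I\times S)$.
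\end{proof}

\section{The Dirichlet problem}\label{dirichlet}

We now solve \eqref{dir}. Following the plan of \cite{CDK}, we first rearrange the density so that its radial integrals have the right size, and then look for a map which is radial in suitable coordinates.

\subsection{Rearrangement of the density}

\begin{lemma}\label{rearrange}
Let $f\in C(\bar B)$ with $\int_Bf=|B|$. There is a smooth diffeomorphism $\psi$ of $\bar B$, equal to the identity near $\partial B$, such that $\tilde f=(f\circ\psi)\Jac\psi$ is positive on $\bar B_{1/4}$ and
\begin{equation}\label{rays}
\int_t^1\tilde f(\tau z)\,\tau^{n-1}d\tau<\frac1n\qquad\big(\tfrac1{16}\le t\le1,\ z\in S\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a closed ball $K\subset B$ on which $f>0$, and put $\mu=\min(\int_Kf,|B|)$. By Vitali's covering theorem there are finitely many disjoint closed balls in $B\setminus K$, each contained in $\{f>0\}$ or in $\{f<0\}$, such that the integral of $|f|$ over the rest of $B\setminus K$ is less than $\mu/2$.

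Since $n\ge2$, disjoint balls can be shrunk, moved and expanded independently by compactly supported diffeomorphisms of $B$. So there is such a diffeomorphism $\psi_1$ whose inverse takes $K$ onto $\bar B_{1/4}$, the positive balls into $B_{1/2}$, and the negative balls outside $\bar B_{1/2}$. Let $f_1=(f\circ\psi_1)\Jac\psi_1$. Then $\int_{B_t}f_1$ is positive for $0<t\le1/4$, at least $\mu/2$ for $1/4\le t\le1/2$, and at least $|B|-\mu/2$ for $t\ge1/2$. The average over $z\in S$ of the left side of \eqref{rays}, with $f_1$ in place of $\tilde f$, equals
$$
\frac1n-\frac1{|S|}\int_{B_t}f_1 .
$$
It is therefore uniformly smaller than $1/n$ for $t\ge1/16$.

By uniform continuity there are finitely many rotations $P_i$ such that the average of $f_1(\tau P_iz)$ over $i$ is as close as we wish to the spherical mean of $f_1(\tau\,\cdot)$, uniformly in $\tau$ and $z$. Let $P\colon[0,1]\to SO(n)$ be a smooth path, equal to $\mathbf 1$ near the endpoints, which cycles rapidly through the $P_i$. We let it spend equal time at each of them and a small fraction of the time elsewhere. The map $\psi_2(\tau z)=\tau P(\tau)z$ preserves volume and every sphere about the origin. The radial integrals of $f_1\circ\psi_2$ are uniformly close to the averages above, so $\psi=\psi_1\circ\psi_2$ has the required properties.
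\end{proof}

\subsection{Existence of classical solutions}

\begin{theorem}\label{existence}
Let $n\ge2$, and let $s>0$ and $r>1$ satisfy \eqref{suff}. For every $f\in C^s(\bar B)$ with $\int_Bf=|B|$ there is $u\in C^r(\bar B;\R^n)$ such that $\Jac u=f$ in $B$ and $u=\id$ on $\partial B$.
\end{theorem}

\begin{proof}
Condition \eqref{suff} is open, and for $s\ge1$ it holds for some $r>s$. After increasing $r$ and slightly decreasing $s$, we may assume that neither is an integer and that $r>s$. If $u$ solves the problem for the function $\tilde f$ of Lemma \ref{rearrange}, then $u\circ\psi^{-1}$ solves it for $f$. So we may also assume that $f=\tilde f$.

Apply Proposition \ref{foliation} to $g(t,z)=t^{n-1}f(tz)$ with $a=1/16$. For small $\delta$ the map $\Psi(tz)=tY(t,z)$ is a $C^r$ diffeomorphism of $\bar B$. It preserves every sphere about the origin and is the identity on $B_{1/16}$ and on $\partial B$. Put $G=1/n-V$. If $dz$ denotes the volume form of $S$, then for $t\ge1/16$
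\begin{equation}\label{pullback}
\Psi^*(f\,dx)=g(t,Y)J_Y\,dt\wedge dz=\partial_tG\,dt\wedge dz .
\end{equation}
By \eqref{rays} we have $G>0$ if $\delta$ is small. Moreover $\partial_tG>0$ for $t\le1/4$.

Let $\eta(t)$ be a smooth non-decreasing function which vanishes for $t\le1/12$ and equals $1$ for $t\ge1/8$. Choose $0<c<\min G$ and put
$$
\tilde G=(1-\eta)\,ct^n+\eta\,G,\qquad U\big(\Psi(tz)\big)=\big(n\tilde G(t,z)\big)^{1/n}z .
$$
The map $U$ is linear near the origin, belongs to $C^r(\bar B)$, and is the identity on $\partial B$. We have $(U\circ\Psi)^*dx=\partial_t\tilde G\,dt\wedge dz$. Hence $\int_B\Jac U=|B|$, and by \eqref{pullback} $\Jac U=f$ outside $B_{1/8}$.

Since $\partial_t\tilde G>0$ for $0<t\le1/4$, the map $U$ takes $\bar B_{1/4}$ diffeomorphically onto the closure of a star-shaped domain $\Omega$. The function $\rho=(f/\Jac U)\circ U^{-1}$ belongs to $C^{r-1}(\bar\Omega)$, is positive, and equals $1$ near $\partial\Omega$. Furthermore,
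$$
\int_\Omega\rho=\int_{B_{1/4}}f=\int_{B_{1/4}}\Jac U=|\Omega| .
$$
Let $\varphi$ be the diffeomorphism given by Theorem \ref{DMthm}. The map equal to $\varphi\circ U$ on $B_{1/4}$ and to $U$ elsewhere is the desired solution.
\end{proof}

\section{Loss of regularity}\label{loss}

In this section we show that the mechanism used above is to a large extent unavoidable. Where $Du$ has rank $n-1$, the map $u$ itself defines a foliation by curves, and the integrals of $f$ along these curves must be as smooth as $u$. We place in their way a succession of waves whose frequencies are too far apart to cancel.

\subsection{An oscillating pattern}
Let $r>1$ and $s>0$, and recall that $\nu=\min(m,2)$ and $\beta=\min(r-1,1)$. For small $\theta>0$ put
\begin{gather*}
\Lambda=\log\frac1\theta,\qquad P=\Big\lfloor\frac1{\Lambda\theta}\Big\rfloor,\qquad N=P^\nu,\\
b=\theta^{1/\beta},\qquad\eps=\frac{\theta b}{\Lambda^3N},\qquad\ell=\frac{\eps}{\Lambda\theta}.
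\end{gather*}
Note that $N\ell=b/\Lambda^4$. Let $\xi_1,\dots,\xi_N\in\R^m$ be the points of $(P^{-1}\mathbb Z\cap[1,2))^\nu\times\{0\}^{m-\nu}$.

Choose a maximal $\theta$-separated set of directions $e\in S$. For each of them introduce positively oriented orthonormal coordinates $(t,y)\in\R\times\R^m$ with origin at $be/2$ and with the $t$-axis along $e$. The cylinders
$$
Z_e=\{0\le t\le N\ell,\ |y|\le\theta b/10\}
$$
lie in $B_b$. They are disjoint, because every point of $Z_e$ makes an angle at most $\theta/5$ with $e$.

Fix smooth non-negative functions $\kappa$ and $\zeta$, where $\kappa$ is supported in $(0,1)$ and has integral $1$, while $\zeta$ is supported in $\{|y|<1/10\}$ and equals $1$ for $|y|\le1/20$. On each $Z_e$ define
\begin{equation}\label{pattern}
h_\theta(t,y)=\eps^s\,\zeta\Big(\frac y{\theta b}\Big)\sum_{k=1}^N\kappa\Big(\frac t\ell-k+1\Big)\Big(1+\cos\frac{\xi_k\cdot y}\eps\Big),
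\end{equation}
and let $h_\theta=0$ elsewhere. This function is smooth and non-negative. Since $\ell$ and $\theta b$ exceed $\eps$, we have $\|h_\theta\|_\sigma\lesssim\eps^{s-\sigma}$ for every $\sigma\ge0$.

\begin{proposition}\label{obstruction}
Assume \eqref{nec} and let $M>0$. If $\theta$ is sufficiently small, there is no map $u\in C^r(\bar B_b;\R^n)$ with $\Jac u=h_\theta$ and $\|u\|_r\le M$ such that $n-1$ singular values of $Du(0)$ are at least $1/M$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a map. Constants may depend on $M$ but not on $\theta$.

Since $h_\theta(0)=0$, the kernel of $Du(0)$ is a line. Choose one of the directions $e$ within distance $\theta$ of this line, and use the corresponding coordinates $(t,y)$. On $B_b$ the differential $Du$ varies by $O(b^\beta)=O(\theta)$. After composing $u$ with a bounded affine map of determinant $1$, we may write $u=(v,U)\in\R\times\R^m$ with
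$$
U(0,0)=0,\qquad|\partial_tU|+|D_yU-\mathbf 1|\lesssim\theta .
$$
For $0\le t\le N\ell$ and $|z|\le\theta b/\Lambda$ the equation $U(t,Y)=z$ has a solution $Y(t,z)$ with $|Y|\le\theta b/20$. It is bounded in $C^r$ and satisfies $|\partial_tY|+|D_zY-\mathbf 1|\lesssim\theta$. Computing the Jacobian of $(t,z)\mapsto u(t,Y)=(v(t,Y),z)$ in two ways, we find that the derivative of $v(t,Y(t,z))$ in $t$ equals $h_\theta(t,Y)\det D_zY$. Thus the function
$$
V(z)=\int_0^{N\ell}h_\theta(t,Y)\det D_zY\,dt
$$
is bounded in $C^r$. Clearly also $|V|\lesssim\eps^s\ell N$.

Put $D=\Lambda^2N=\theta b/(\Lambda\eps)$ and $\chi(x)=\zeta(x/D)$, and consider
$$
W(x)=\chi(x)\,\frac{V(\eps x)}{\eps^s\ell},\qquad x\in\R^m .
$$
Let $\|\cdot\|$ be the norm of $L^2(\R^m)$, normalized so that $\|\chi\|=1$. Let $\Pi$ be the Fourier projection onto the frequencies $|\eta|\ge1/2$. We estimate $\|\Pi W\|$ from both sides.

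A finite difference of $W$ of fixed order greater than $r$, with step $h$, is $O(|h|^r[W]_r)$ and is supported in a set of measure $O(D^m)$. Averaging its squared norm over $|h|\le1$ and using Plancherel's theorem gives $\|\Pi W\|\lesssim[W]_r$. The product rule and interpolation on the ball of radius $D$ then yield
\begin{equation}\label{upper}
\|\Pi W\|\lesssim\frac{\eps^r}{\eps^s\ell}+ND^{-r}\le\frac{\eps^{r-s}}{\ell}+\Lambda^{-2}.
\end{equation}

For the lower bound write $Y(t,\eps x)/\eps=x+w(t,x)$. Then $|D_xw|\lesssim\theta$ and $|\partial_tw|\lesssim\theta/\eps=1/(\Lambda\ell)$. Since $\det D_zY=1+O(\theta)$, formula \eqref{pattern} gives
\begin{equation}\label{expansion}
W=N\chi+\sum_{k=1}^N\operatorname{Re}\big(a_ke^{i\xi_k\cdot x}\big)+O(N\theta)\chi,
\end{equation}
where
$$
a_k(x)=\chi(x)\int_0^1\kappa(\tau)\,e^{i\xi_k\cdot w((k-1+\tau)\ell,\,x)}d\tau .
$$
The phase in this integral varies by $O(1/\Lambda)$, so $\|a_k\|\ge1/2$. Moreover $\|\nabla a_k\|\lesssim\theta+1/D\lesssim\theta$.

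Split $a_k=a_k'+a_k''$, where $a_k'$ contains the frequencies $|\eta|\le1/(3P)$. Then $\|a_k''\|\lesssim P\theta\le1/\Lambda$, and so $\|a_k'\|\ge1/4$. The functions $a_k'e^{i\xi_k\cdot x}$ and their conjugates have disjoint spectra contained in $\{|\eta|\ge1/2\}$. Therefore
$$
\Big\|\Pi\sum_k\operatorname{Re}\big(a_k'e^{i\xi_k\cdot x}\big)\Big\|\gtrsim\sqrt N .
$$
The $\xi_k$ lie in a bounded piece of a lattice of spacing $1/P$ and rank at most two. Hence, uniformly in $\eta$,
$$
\sum_{k:\ |\eta-\xi_k|>1/(3P)}|\eta-\xi_k|^{-2}\lesssim P^2\log P .
$$
By Plancherel's theorem and the Cauchy-Schwarz inequality,
$$
\Big\|\sum_ka_k''e^{i\xi_k\cdot x}\Big\|^2\lesssim P^2\log P\sum_k\|\nabla a_k\|^2\lesssim\frac N\Lambda .
$$
The remaining terms of \eqref{expansion} are also negligible, since $\|\Pi(N\chi)\|\lesssim N/D=\Lambda^{-2}$ and $N\theta\le\sqrt N\,P\theta\le\sqrt N/\Lambda$. We conclude that $\|\Pi W\|\gtrsim\sqrt N$.

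Comparison with \eqref{upper} gives $\eps^{s-r}\ell\sqrt N\lesssim1$. As $\theta\to0$ we have $\eps=\theta^{1+\nu+1/\beta+o(1)}$ and $\ell\sqrt N=\eps\,\theta^{-1-\nu/2+o(1)}$. So this inequality can hold for arbitrarily small $\theta$ only if
$$
(s+1-r)(1+\nu+1/\beta)\ge1+\nu/2,
$$
which contradicts \eqref{nec}.
\end{proof}

\subsection{Densities which are not Jacobians of $C^r$ maps}

\begin{theorem}\label{nonexistence}
Let $n\ge2$, and let $s>0$ and $r>1$ satisfy \eqref{nec}. There is a non-negative function $f\in C^s$, compactly supported in $B$ and with $\int_Bf=|B|$, which is not the Jacobian of any map $u\in C^r_{\mathrm{loc}}(B;\R^n)$.
\end{theorem}

\begin{proof}
Choose $s'>s$ which still satisfies \eqref{nec}, and form the patterns \eqref{pattern} with $s'$ in place of $s$. Then $\|h_\theta\|_s\to0$ as $\theta\to0$.

For each $j\ge3$ take a finite $2^{-j}$-dense subset of the sphere of radius $1/2+2^{-j}$, and center a translate of $h_{\theta_j}$ at each of its points. Let $\theta_j\to0$ so fast that the corresponding translates of $\bar B_b$ are disjoint and lie in $B_{3/4}\setminus\bar B_{1/2}$, and the sum of all the patterns converges in $C^s$ and has integral less than $|B|$. To obtain $f$, add a smooth non-negative function supported in $B_{1/4}$ which makes the total integral equal to $|B|$.

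Suppose that $\Jac u=f$ with $u\in C^r_{\mathrm{loc}}$. By Stokes' theorem
$$
\int_{\partial B_{1/2}}u_1\,du_2\wedge\dots\wedge du_n=\int_{B_{1/2}}f>0 .
$$
Hence $Du$ has rank at least $n-1$ at some point $x_0\in\partial B_{1/2}$. In a neighborhood of $x_0$ the $C^r$ norm of $u$ is finite and $n-1$ singular values of $Du$ are bounded away from zero. This neighborhood contains one of the translates of $h_{\theta_j}$, together with its ball, for every large $j$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\subsection{The optimal exponent}
Let $r_n(s)$ be the supremum of those $r$ for which \eqref{dir} has a solution in $C^r(\bar B;\R^n)$ for every $f\in C^s(\bar B)$ with $\int_Bf=|B|$.

\begin{corollary}\label{exponent}
For all $n\ge2$ and $s>0$ we have
$$
\max(1,s)<r_n(s)<s+1,
$$
and $r_n(s)\le s+1/2$ if $s\ge3/2$. As $\alpha\to0$,
$$
r_2(\alpha)=1+\tfrac25\alpha+O(\alpha^2),\qquad r_3(\alpha)=1+\tfrac13\alpha+O(\alpha^2).
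$$
\end{corollary}

\begin{proof}
Condition \eqref{suff} holds for $r$ slightly larger than $\max(1,s)$, and \eqref{nec} holds for $r$ slightly smaller than $s+1$. For $r\ge2$ condition \eqref{nec} reads $s<r-1/2$. Finally, as $\beta=r-1\to0$ the right sides of \eqref{suff} and \eqref{nec} are
$$
\frac{n+3}2\,\beta+O(\beta^2)\qquad\text{and}\qquad\frac{\nu+4}2\,\beta+O(\beta^2),
$$
respectively, and $\nu=n-1$ for $n\le3$.
\end{proof}

\begin{example}
For $C^1$ data in the plane the theorem of \cite{CDK} gives a $C^1$ solution. Our two bounds give
$$
\tfrac32\le r_2(1)\le\tfrac18(7+\sqrt{33})=1.593\ldots
$$
\end{example}

\begin{remark}
For $n\ge4$ we only obtain
$$
\frac{2\alpha}{n+3}+O(\alpha^2)\le r_n(\alpha)-1\le\frac\alpha3+O(\alpha^2).
$$
The dimension enters the lower bound through the Sobolev embedding in Lemma \ref{holderwalk}(a). It would be interesting to know whether this dependence can be removed.
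\end{remark}

\end{document}
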